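\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\SG}{\mathfrak S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\des}{\operatorname{des}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title{Coloured descent classes and card guessing after riffle shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deck of $n$ cards is riffle shuffled $k$ times and then turned over one card at a time, and a player tries to name each card before it is shown. Bayer and Diaconis asked for the optimal strategy and its expected score, and conjectured that one should name the first card of a longest block of consecutive unseen cards. The answer was known for $k=1$. Colouring the cards as seen or unseen, we obtain an optimal strategy for all $n$ and $k$ in terms of Eulerian polynomials. We show that the conjectured rule is optimal if and only if $k\le1$ or $n\le 9$, and that it loses order $\log n$ cards when $2^k$ is proportional to $n$. We also determine the optimal score asymptotically for every rate of growth of $k$. In particular, the player's advantage disappears at $\log_2(n\log n)$ shuffles.
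\end{abstract}

\maketitle

\section*{Introduction}

Riffle shuffling is one of the places where descents of permutations meet probability. Bayer and Diaconis \cite{BD} expressed the law of a shuffled deck by a descent number, and deduced that $\frac32\log_2n$ shuffles mix $n$ cards in total variation. In the same article they proposed a more concrete test of randomness. The cards are turned over one by one, and a player scores a point each time she names the next card correctly. A uniformly random deck yields $H_n=1+\frac12+\dots+\frac1n$ points on average. For a deck shuffled $k$ times they conjectured \cite[\S5]{BD} that the best play is the {\sl longest block rule}: name the first card of a longest interval of cards not yet seen.

The problem of finding the optimal strategy and its expected score was solved for $k=1$ by Liu \cite{Liu}. The rule is then optimal and scores $n/2+\sqrt{2n/\pi}+O(1)$. The case $k\ge2$ is listed as open in \cite[\S4]{Liu}. Later work has given limit laws for one shuffle \cite{KP} and has treated one asymmetric shuffle \cite{Kuba}. The game without feedback is studied in \cite{Ciucu,KT}. For shelf shufflers, the strategy conjectured in \cite{DFH} was proved optimal by Clay \cite{Clay} for one shelf and by Luo \cite{Luo} in general. To our knowledge, the riffle problem with complete feedback has remained open for every $k\ge2$.

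We solve it here. The obstacle, pointed out by Liu, is that for $k\ge2$ the cards already seen do not reveal how the deck was cut. Our way around it resembles the device that Bergeron and Hohlweg \cite{BH}, building on \cite{Atk,MR}, use to construct coloured descent and peak algebras. A coloured permutation is cut into its monochromatic factors, and an exchange of consecutive letters lying in different factors leaves its class unchanged. Questions about classes are thereby reduced to questions about each factor. We take as colours ``seen'' and ``unseen''. The conditional law of the deck then splits into one Eulerian polynomial for each block of unseen cards, and the cuts need not be known.

Section~\ref{se:shuffles} collects the facts that we need on descents and on $a$-shuffles, the case of $k$ riffles being $a=2^k$. In Section~\ref{se:colour} we colour the deck and obtain an optimal strategy for all $n$ and $a$ (Theorem~\ref{th:strategy}). Section~\ref{se:appli} gives two applications. The first is that the conjecture of Bayer and Diaconis fails for all $k\ge2$ and $n\ge10$, and holds in all other cases (Theorem~\ref{th:longest}). The second is that after many shuffles the optimal rule depends on the block sizes modulo $4$ (Theorem~\ref{th:many}). Section~\ref{se:gaps} contains estimates on piles and blocks. They are used in Section~\ref{se:score} to find the optimal expected score $V$ as $n\to\infty$ (Theorem~\ref{th:score}). With $\lambda=n/a$, the result is
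\[
\begin{array}{ll}
V-H_n\sim\frac14\lambda\log n&\text{if }\lambda\to0,\\[3pt]
V\sim C(\lambda_0)\log n&\text{if }\lambda\to\lambda_0\in(0,\infty),\\[3pt]
V\sim\lambda+\log a\cdot\log\min(\lambda,\log a)&\text{if }\lambda\to\infty,
\end{array}
\]
where $C$ is an explicit series. For fixed $a$ we also find the second term. In the middle regime the longest block rule has a strictly smaller constant, so its failure is visible at leading order.

\section{Descents and riffle shuffles}
\label{se:shuffles}

We write $[1,n]$ for $\{1,\dots,n\}$, and $[t^s]F$ for the coefficient of $t^s$ in a power series $F$. Logarithms are natural unless a base is shown.

\subsection{Words and Eulerian polynomials}

A permutation $\sigma\in\SG_n$ is identified with the word $\sigma(1)\cdots\sigma(n)$. For a word $w$ of distinct integers, $\des w$ is the number of letters that are larger than the next one, and $\std(w)$ is the permutation with the same relative order as $w$.

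Let $\mathbf b=(b_1,\dots,b_r)$ be a composition of $N$, and cut $\tau\in\SG_N$ into factors $\tau_1,\dots,\tau_r$ of these lengths. Let $X_{\mathbf b}$ be the set of permutations all of whose factors are increasing. There is a unique factorization
\begin{equation}\label{eq:components}
\tau=zv,\qquad z\in X_{\mathbf b},\qquad v=v_1\times\dots\times v_r\in\SG_{\mathbf b}=\SG_{b_1}\times\dots\times\SG_{b_r},
\end{equation}
in which $v_j=\std(\tau_j)$. If the letters of a word are coloured, its {\sl rainbow decomposition} \cite[\S2.1]{BH} is its factorization into maximal factors of one colour.

The Eulerian polynomials are $A_b(t)=\sum_{\tau\in\SG_b}t^{\des\tau}$. Thus $A_0=A_1=1$ and
\begin{gather*}
A_2=1+t,\qquad A_3=1+4t+t^2,\qquad A_4=1+11t+11t^2+t^3,\\
A_5=1+26t+66t^2+26t^3+t^4,\\
A_6=1+57t+302t^2+302t^3+57t^4+t^5.
\end{gather*}
For $b\ge1$ we have $A_b'(0)=2^b-b-1$, together with the classical identities \cite[Ch.~1]{Pet}
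\begin{equation}\label{eq:euler}
\frac{A_b}{(1-t)^{b+1}}=\sum_{j\ge0}(j+1)^bt^j,\qquad
A_b=\big(1+(b-1)t\big)A_{b-1}+t(1-t)A_{b-1}'.
\end{equation}
We denote by $D_b$ the number of descents of a uniformly random element of $\SG_b$. Variables $D_b$ that appear in one sum are always independent.

\subsection{The $a$-shuffle}

Fix $a\ge2$ and put $\lambda=n/a$. The deck starts in the order $1,\dots,n$. It is cut into $a$ piles of multinomial sizes, and the piles are interleaved uniformly at random.

Equivalently, let $\xi_1,\dots,\xi_n$ be independent and uniform in $[1,a]$. The {\sl label} $\xi_i$ is the pile that supplies position $i$. List the positions $i$ in increasing lexicographic order of $(\xi_i,i)$. The resulting word is a permutation $\sigma$, and $\sigma(c)$ is the position of card $c$ after the shuffle.

We call $\slk(\sigma)=a-1-\des\sigma$ the {\sl slack} of $\sigma$. Set $f(s)=\binom{n+s}{n}$ for $s\ge0$ and $f(s)=0$ for $s<0$. Then
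\begin{equation}\label{eq:f}
\sum_sf(s)t^s=\frac1{(1-t)^{n+1}},\qquad \frac{f(s-1)}{f(s)}=\frac{s}{n+s}\quad(s\ge0).
\end{equation}

\begin{prop}[Bayer and Diaconis \cite{BD}]\label{pr:BD}
An $a$-shuffle produces $\sigma$ with probability $a^{-n}f(\slk\sigma)$. A sequence of $k$ Gilbert--Shannon--Reeds riffle shuffles has the law of a $2^k$-shuffle.
\end{prop}

We shall use McDiarmid's inequality \cite{McD}. It states that if $F(\xi_1,\dots,\xi_n)$ varies by at most $\gamma$ when one label is changed, then $\PP(|F-\EE F|\ge y)\le2\exp(-2y^2/n\gamma^2)$.

\begin{lem}\label{le:slack}
We have $\EE\slk(\sigma)\le(n+1)/(e^\lambda-1)$. If $n\to\infty$ and $\lambda\to\lambda_0\in(0,\infty)$, then $\slk(\sigma)/n\to1/(e^{\lambda_0}-1)$ in probability.
\end{lem}

\begin{proof}
We have $sf(s)=(n+1)\sum_{j<s}f(j)$. Proposition~\ref{pr:BD}, applied to a $j$-shuffle, gives $\sum_\sigma f(j-1-\des\sigma)=j^n$. Hence
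\[
\EE\slk(\sigma)=(n+1)\sum_{i=1}^{a-1}(1-i/a)^n.
\]
As $(1-i/a)^n\le e^{-\lambda i}$, the bound follows, and dominated convergence gives the limit of $\EE\slk(\sigma)/n$. Changing one label moves one letter of $\sigma$, which alters $\des\sigma$ by at most $1$. McDiarmid's inequality completes the proof.
\end{proof}

\subsection{The guessing game}

The player knows $n$ and $a$. {\sl Stage $N$} is the moment when $N$ cards are still unseen. The {\sl history} at this stage is the sequence $u$ of the $n-N$ cards already shown. Since the guesses have no influence on the history, a strategy is optimal exactly when it names a most likely next card after every history of positive probability (compare \cite{DG}).

Let $V_N$ be the probability that an optimal strategy succeeds at stage $N$, and let $V=\sum_{N=1}^nV_N$. We write $\widetilde V_N$ and $\widetilde V$ for the same quantities under the longest block rule.

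\section{Coloured decks and the optimal strategy}
\label{se:colour}

\subsection{Histories as colourings}

Fix a history $u$ at stage $N$. A {\sl completion} of $u$ is a permutation $\sigma$ that produces this history. Colour a letter of $\sigma$ black if it is at most $n-N$, and white otherwise. The history fixes the black letters and their places.

The white factors $\sigma_1,\dots,\sigma_r$ of the rainbow decomposition of $\sigma$ sit on the maximal intervals of unseen cards. We call these intervals the {\sl blocks} of $u$, and denote their sizes by $\mathbf b=(b_1,\dots,b_r)$. Let $d(u)$ be the number of cards $c$ such that $c+1$ has been seen, while $c$ is unseen or was seen after $c+1$. The {\sl slack} of $u$ is $\slk(u)=a-1-d(u)$.

Exchanging two consecutive white letters that lie in different factors preserves all descents of $\sigma$. This is the elementary relation of \cite[\S2.4]{BH}, and it shows that the way in which the blocks are interleaved carries no weight. The precise statement is the following.

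\begin{lem}\label{le:rainbow}
The completions of $u$ are in bijection with the pairs $(z,v)\in X_{\mathbf b}\times\SG_{\mathbf b}$, and
\[
\slk(\sigma)=\slk(u)-\sum_{j}\des v_j .
\]
Consequently
\begin{equation}\label{eq:history}
\PP(u)=a^{-n}\,N!\;\EE f\big(\slk(u)-D_{b_1}-\dots-D_{b_r}\big).
\end{equation}
This probability is positive if and only if $\slk(u)\ge0$. In that case, given $u$, the next card lies in the $j$th block with probability $b_j/N$.
\end{lem}

\begin{proof}
The word $\std(\sigma_1\cdots\sigma_r)$ runs once through $\SG_N$ as $\sigma$ runs through the completions. We factor it as in \eqref{eq:components}. Two adjacent letters of $\sigma$ either lie in one white factor or include a black letter. Pairs of the first kind give $\sum_j\des v_j$ descents. White letters exceed black ones, so pairs of the second kind give $d(u)$ descents. Now \eqref{eq:history} follows from Proposition~\ref{pr:BD}.

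Finally, the weight of $\sigma$ does not involve $z$. So $z$ is uniform in $X_{\mathbf b}$ given $u$, and its letter $1$ is in the $j$th factor with probability $b_j/N$.
\end{proof}

\subsection{The optimal strategy}

For $b\ge1$, and for a history $u$ as above, put
\[
\kappa_b(t)=\frac{b\,A_{b-1}(t)}{A_b(t)},\qquad
\Phi_u(t)=\frac{A_{b_1}(t)\cdots A_{b_r}(t)}{(1-t)^{n+1}}.
\]

\begin{thm}\label{th:strategy}
Let $u$ be a history at stage $N$ with slack $s\ge0$. Given $u$, the first card of a block of size $b$ comes next with probability
\[
p_b(u)=\frac1N\,\frac{[t^s]\,\kappa_b\Phi_u}{[t^s]\,\Phi_u},
\]
and no other card of this block is more likely. Hence it is optimal to name the first card of a block whose size $b$ maximizes $[t^s]\,\kappa_b\Phi_u$.
\end{thm}

\begin{proof}
Let $D'$ be the sum of the $D_{b_j}$ over the other blocks. Suppose that the $i$th card of our block is shown next. The block is replaced by two blocks, possibly empty, of sizes $i-1$ and $b-i$. The number $d(u)$ is unchanged if $i=1$ and increases by $1$ if $i>1$. For $i=1$, Eq.~\eqref{eq:history} gives
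\begin{equation}\label{eq:ratio}
N\,p_b(u)=\frac{\EE f(s-D'-D_{b-1})}{\EE f(s-D'-D_b)}.
\end{equation}
The generating function of $D_c$ is $A_c/c!$, so \eqref{eq:f} turns this into the stated formula.

For $i>1$, the variable $D_{b-1}$ in the numerator is replaced by $1+D_{i-1}+D_{b-i}$. Cut a uniform permutation of length $b-1$ after $i-1$ letters. The two standardized factors are independent and uniform, and the cut removes at most one descent. So we can arrange that $D_{b-1}\le1+D_{i-1}+D_{b-i}$. Since $f$ is nondecreasing, the $i$th card is no more likely than the first.
\end{proof}

\begin{rem}
The player needs to remember only the slack and the blocks. Each number $[t^s]\kappa_b\Phi_u$ is an integer combination of at most $n$ binomial coefficients, and can be computed in time polynomial in $n$ and $\log a$. For later use we note that $Np_1(u)=1$ by \eqref{eq:ratio}, and that $Np_b(u)\le b$ by Lemma~\ref{le:rainbow}.
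\end{rem}

\subsection{The weights $\kappa_b$}

If $\kappa_b$ increased with $b$ in a suitable sense, the longest block would be best. We now show that $\kappa_b$ oscillates about its limit.

\begin{lem}\label{le:kappa}
Let $t=e^{-x}$ with $x>0$, and put $\kappa_\infty(t)=x/(1-t)$.
\begin{enumerate}
\item[(i)] For fixed $x$, the sequence $\kappa_b(t)$ tends to $\kappa_\infty(t)$ and exceeds it infinitely often.
\item[(ii)] For fixed $b\ge2$ and $x\to0$, the difference $\kappa_b-\kappa_\infty$ has exact order $x^b$ if $b$ is even, and $x^{b+1}$ if $b$ is odd. It is positive for $b\equiv0,1$ and negative for $b\equiv2,3\pmod4$. Moreover $\kappa_1-\kappa_\infty\sim-x/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\zeta_j=x/(x+2\pi ij)$ for $j\in\mathbb Z$. Differentiate the partial fraction expansion of $1/(e^x-1)$ and use \eqref{eq:euler}. For $b\ge1$ this gives
\[
S_b:=\frac{x^{b+1}\,t\,A_b(t)}{b!\,(1-t)^{b+1}}=\sum_{j\in\mathbb Z}\zeta_j^{\,b+1}.
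\]
For $b\ge2$ we have $\kappa_b=\kappa_\infty S_{b-1}/S_b$, and therefore
\begin{equation}\label{eq:kappa}
\kappa_b-\kappa_\infty=\frac{2\kappa_\infty}{S_b}\sum_{j\ge1}\Rea\big(\zeta_j^{\,b}(1-\zeta_j)\big).
\end{equation}

(i) As $b\to\infty$ we have $S_b\to1$. The terms with $j\ge2$ in \eqref{eq:kappa} add up to $O(|\zeta_2|^b)$, and $|\zeta_2|<|\zeta_1|<1$. This gives the limit. The argument of $\zeta_1$ lies in $(-\pi/2,0)$. Hence the argument of $\zeta_1^b(1-\zeta_1)$ lies in $[-\pi/4,\pi/4]$ modulo $2\pi$ for infinitely many $b$. For all large $b$ of this kind the sum is positive.

(ii) As $x\to0$, both $S_b$ and $\kappa_\infty$ tend to $1$. With $\eta=x/(2\pi ij)$ we have
\[
\zeta_j^{\,b}(1-\zeta_j)=\eta^b(1+\eta)^{-b-1}=\eta^b-(b+1)\eta^{b+1}+O(|\eta|^{b+2}).
\]
The real part has leading term $(-1)^{b/2}|\eta|^b$ for even $b$, and $(-1)^{(b-1)/2}(b+1)|\eta|^{b+1}$ for odd $b$. It remains to sum over $j$. The last assertion holds because $\kappa_1=1$.
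\end{proof}

\section{Applications}
\label{se:appli}

Suppose that $u$ has slack $s\ge0$ and has blocks of sizes $b$ and $c$ with $b>c$. Let $R$ be the product of the Eulerian polynomials of the other blocks. By Theorem~\ref{th:strategy}, the difference $p_b(u)-p_c(u)$ has the sign of
\begin{equation}\label{eq:compare}
[t^s]\,\frac{Q_{b,c}\,R}{(1-t)^{n+1}},\qquad\text{where}\quad Q_{b,c}=bA_{b-1}A_c-cA_bA_{c-1}.
\end{equation}

\subsection{The conjecture of Bayer and Diaconis}

\begin{thm}\label{th:longest}
The longest block rule is optimal if $a=2$ or $n\le9$. It is not optimal if $a\ge4$ and $n\ge10$. In particular, after $k\ge1$ riffle shuffles it is optimal if and only if $k=1$ or $n\le9$.
\end{thm}

\begin{proof}
The case $a=2$ is Liu's result. It also follows from \eqref{eq:compare}: a history with two blocks has $d(u)\ge1$, so $s=0$, and $Q_{b,c}(0)=b-c>0$.

Let $n\le9$. Two blocks are separated by a seen card, so $b+c\le8$. The recurrence in \eqref{eq:euler} and direct computation give
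\begin{align*}
Q_{b,1}&=(1-t)\big((b-1)A_{b-1}-tA'_{b-1}\big),& Q_{3,2}&=(1-t)^2,\\
Q_{4,2}&=2(1-t)^2(1+t),& Q_{5,2}&=(1-t)^2(3+14t+3t^2),\\
Q_{6,2}&=4(1-t)^2(1+14t+14t^2+t^3),& Q_{4,3}&=(1-t)^4,\\
Q_{5,3}&=2(1-t)^4(1+t).
\end{align*}
Each of these is a power $(1-t)^j$ with $j\le n$, times a polynomial with nonnegative coefficients. So \eqref{eq:compare} is nonnegative, and a longest block is best.

Now let $a\ge4$ and $n\ge10$. Consider the histories whose blocks are the first $b$ cards and the last $c$ cards, where $b+c<n$. By varying the order in which the middle cards appear, we can give $d(u)$ any value in $[1,n-b-c]$. We exhibit such a history for which \eqref{eq:compare} is negative.

Suppose first that $a\ge n/4+1$. Take $(b,c)=(5,4)$ and $d(u)=1$, so that $s=a-2\ge2$. We have
\[
Q_{5,4}=(1-t)^4(1-6t+t^2).
\]
Hence \eqref{eq:compare} equals $g_s-6g_{s-1}+g_{s-2}$, where $g_j=\binom{n-4+j}{j}$. The ratio $\rho=g_{s-1}/g_s=s/(n-4+s)$ lies in $[\frac15,1)$, and $g_{s-2}/g_{s-1}\le\rho$. So \eqref{eq:compare} is at most $g_s(1-6\rho+\rho^2)<0$.

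Suppose next that $a<n/4+1$. Then $n\ge13$ and $a\le\lceil n/4\rceil$. Take $b=\lceil n/4\rceil+2\ge6$ and $c=b-1$. Since $3\lceil n/4\rceil\le n-1$ for $n\ge13$, we have $a-2\le n-b-c$. So we may choose $d(u)=a-2$, that is, $s=1$. The formula for $A_j'(0)$ gives $Q_{b,b-1}'(0)=-2b-(b-5)2^{b-2}$. As $n\le4(b-2)$, the coefficient \eqref{eq:compare} is
\[
n+1-2b-(b-5)2^{b-2}\le2b-7-2^{b-2}<0.\qedhere
\]
\end{proof}

\begin{rem}
For example, riffle ten cards twice, and suppose that the top card is $6$. The blocks are $\{1,\dots,5\}$ and $\{7,\dots,10\}$, and the slack is $2$. The next card is $1$ with probability $2255/7524$, and it is $7$ with probability $2268/7524$.
\end{rem}

\subsection{Many shuffles}

For a fixed deck the optimal strategy eventually stops depending on $a$. Ciucu \cite{Ciucu} found a similar stabilization in the game without feedback.

\begin{thm}\label{th:many}
Fix $n$. For all sufficiently large $a$ the following rule is optimal. If some block has size in $\{4,5,8,9,12,13,\dots\}$, name the first card of a shortest such block. Otherwise name the first card of a longest block.
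\end{thm}

\begin{proof}
By Lemma~\ref{le:kappa}(ii), for $t<1$ close enough to $1$ the numbers $\kappa_b(t)$ with $b\le n$ are ordered as in
\[
\kappa_4>\kappa_5>\kappa_8>\kappa_9>\dots>\kappa_\infty>\dots>\kappa_7>\kappa_6>\kappa_3>\kappa_2>\kappa_1.
\]
The polynomial $Q_{b,c}R=(\kappa_b-\kappa_c)\prod_jA_{b_j}$ is thus nonzero, and its degree is less than $n$. So the series in \eqref{eq:compare} has a pole at $t=1$ and no other pole. For large $s$ its coefficient has the sign of $\kappa_b(t)-\kappa_c(t)$ just below $t=1$. There are finitely many histories, and each has $s\ge a-n$.
\end{proof}

\section{Piles and gaps}
\label{se:gaps}

We need to know which block sizes occur, and to bound $V_N$ at the stages where the blocks are long. For both purposes we return to the labels.

\subsection{Sizes of blocks}

Fix a stage $N$. Sort the labels of the $n-N$ seen positions as $\ell_1\le\dots\le\ell_{n-N}$, and put $\ell_0=1$ and $\ell_{n-N+1}=a+1$. The seen cards divide the original deck into {\sl gaps} $g=0,\dots,n-N$, and the nonempty gaps are the blocks. Let $\beta_g$ be the number of cards in gap $g$, and call $\omega_g=\ell_{g+1}-\ell_g$ its {\sl width}.

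The card in a position $i>n-N$ belongs to gap $g$ exactly when $\ell_g\le\xi_i<\ell_{g+1}$. So, given the labels of the seen positions, the $\beta_g$ are obtained by throwing $N$ balls independently into boxes of probabilities $q_g=\omega_g/a$.

\begin{lem}\label{le:blocks}
Let $\nu=\min(a,n)\ge3$, $q=5\log\nu/\nu$, and $1\le b\le N\le n/2$.
\begin{enumerate}
\item[(i)] The probability that some block has size greater than $b$ is at most $1/n+N(Nq)^b$.
\item[(ii)] If $Nq\le1$, the probability that some block has size exactly $b$ is at least
\[
\Big(1-\frac1n\Big)\frac{(1-Nq)^2}{1+1/m},\qquad\text{where } m=\binom Nb\nu^{1-b}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi_i=\lceil aU_i\rceil$ with $U_i$ uniform in $(0,1)$. The points $U_1,\dots,U_{n-N}$ cut $(0,1)$ into at most $n$ intervals. Each of them is longer than $4\log n/n$ with probability at most $n^{-2}$. So, outside an event of probability at most $1/n$, every gap has $q_g\le4\log n/n+1/a\le q$. We condition on seen labels with this property.

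Part (i) follows from $\binom N{b+1}\sum_gq_g^{b+1}\le N^{b+1}q^b$. For (ii), let $X$ be the number of gaps with $\beta_g=b$, and put $m'=\binom Nb\sum_gq_g^b$. At most $\nu$ of the $q_g$ are positive, so $m'\ge m$ by convexity. We have $\EE X\ge m'(1-Nq)$ and $\EE X^2\le m'+m'^2$. Now use $\PP(X>0)\ge(\EE X)^2/\EE X^2$.
\end{proof}

\subsection{A player who knows the piles}

Let $M_N$ be the largest multiplicity of a label among the last $N$ positions. A player who is told the sizes of the piles is guessing a deck with repeated cards of known composition, a game studied in \cite{DG,HO}. Comparison with her gives the next lemma.

\begin{lem}\label{le:informed}
For every stage $N$ and every $\theta>0$,
\begin{gather}
\frac{\EE M_N}N-a\Big(1-\frac1a\Big)^{n-N}\le\widetilde V_N\le V_N\le\frac{\EE M_N}{N},\label{eq:informed}\\
\EE M_N\le\frac{\log a+(e^\theta-1)N/a}{\theta}.\label{eq:max}
\end{gather}
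\end{lem}

\begin{proof}
The history together with the pile sizes amounts to $\xi_1,\dots,\xi_{n-N}$ together with the multiplicities of the remaining labels. Given this information, the remaining labels are in uniformly random order. The next card is the first unseen card of the pile $\xi_{n-N+1}$, so the best guess succeeds with probability $M_N/N$. This proves the upper bound.

If all $a$ labels occur among the seen positions, then all widths are at most $1$, and the blocks are the unseen parts of the piles. The longest block rule then also succeeds with conditional probability $M_N/N$. Some label is missing with probability at most $a(1-1/a)^{n-N}$, which proves the lower bound.

Finally, $\exp(\theta\,\EE M_N)\le\EE\exp(\theta M_N)\le a\exp\big((e^\theta-1)N/a\big)$.
\end{proof}

\subsection{A bound at all stages}

When the piles are small, the informed player does much better than the real one. A very long block then probably consists of several piles, and is worth less than its size suggests. The following lemma makes this quantitative.

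\begin{lem}\label{le:switch}
Let $n\to\infty$ with $\lambda\ge\lambda_1>0$ and $\lambda=o(\log n)$. There is a constant $K$, depending only on $\lambda_1$, such that for large $n$
\[
V_N\le K\lambda/N\qquad\text{for all }N\le n/2.
\]
Moreover $\sum_{N>n/2}V_N=o(\log a)$.
\end{lem}

\begin{proof}
Note that $\log a\sim\log n$. Taking $e^\theta=(\log a)/\lambda$ in \eqref{eq:max} gives $\EE M_n=o(\log a)$. Since $M_N\le M_n$, the last assertion follows from \eqref{eq:informed}. From now on let $N\le n/2$.

Call a gap $h$ {\sl spare} if $\beta_h=0$ and $\omega_h\ge2$, and let $Z$ be the number of spare gaps. We first show that $Z$ is large. Let $Z'$ be the number of $j\in[1,a-2]$ with the following properties: $j$ and $j+2$ occur among the seen labels, $j$ does not occur among the unseen labels, and $j+1$ does not occur at all. Each such $j$ gives its own spare gap, so $Z\ge Z'$.

For large $n$, the two conditions of non-occurrence hold with probability at least $(1-2/a)^n\ge e^{-3\lambda}$. Given them, we look for $j$ and $j+2$ in two disjoint sets of $\lfloor n/4\rfloor$ seen positions. Both are found with probability at least $c=(1-e^{-\lambda_1/5})^2$. As $a-2\ge\frac12ne^{-\lambda}$, we obtain $\EE Z'\ge2\delta n$, where $\delta=\frac c4e^{-4\lambda}=n^{-o(1)}$. Changing one label alters $Z'$ by at most $6$. McDiarmid's inequality gives, for large $n$,
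\begin{equation}\label{eq:spare}
\PP(Z<\delta n)\le1/n.
\end{equation}

Now fix a history $u$ of positive probability. It determines the $\beta_h$ and the relative order of the seen cards. This order and the widths $\omega=(\omega_h)$ determine the seen labels. Therefore $\PP(\omega\mid u)$ is proportional to $\prod_h\omega_h^{\beta_h}$, with $0^0=1$, on the set of integer vectors that satisfy
\[
\sum_h\omega_h=a,\qquad\omega_h\ge\epsilon_h .
\]
Here $\epsilon_h=1$ if $h$ is the last gap, or if the seen card following gap $h$ appeared before the seen card preceding it. Otherwise $\epsilon_h=0$.

Let $g$ be the gap whose first card is named by the strategy of Theorem~\ref{th:strategy}, and put $\beta=\beta_g\ge1$. Given $u$ and $\omega$, the next card is in gap $g$ with probability $\beta/N$. It is then the first card of the gap if and only if its label is minimal among $\beta$ independent labels, each uniform on $\omega_g$ values. So the guess succeeds with conditional probability
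\begin{equation}\label{eq:givenwidth}
\frac\beta N\sum_{j=1}^{\omega_g}\frac{j^{\beta-1}}{\omega_g^{\,\beta}}\le\frac1N\Big(1+\frac\beta{\omega_g}\Big).
\end{equation}

Suppose that $\omega_g=j\ge1$, and move one unit of width from a spare gap to $g$. The new vector satisfies the same constraints, and its weight is larger by the factor $(1+1/j)^\beta\ge2^{\beta/j}$. There are $Z$ such moves from $\omega$, and each vector is reached by at most $n$ moves. Hence
\[
\PP(\omega_g=j,\ Z\ge\delta n\mid u)\le\delta^{-1}\,2^{-\beta/j}\,\PP(\omega_g=j+1\mid u).
\]
Put $K'=2\log_2(1/\delta)$. For $x\ge K'$ we have $\delta^{-1}x2^{-x}\le2\delta^{-1}2^{-x/2}\le2$. Separating the values of $j$ with $\beta/j\le K'$ from the others, we get
\[
\EE\Big(\frac\beta{\omega_g}\,\mathbf 1_{Z\ge\delta n}\ \Big|\ u\Big)\le K'+2.
\]
With \eqref{eq:spare} and \eqref{eq:givenwidth} this yields $V_N\le(K'+4)/N$. Finally, $K'+4\le K\lambda$ for a constant $K$ depending only on $\lambda_1$.
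\end{proof}

\section{The expected score}
\label{se:score}

Let $\mu_a$ be the expected maximum of $a$ independent standard normal variables. For $\lambda>0$ put
\[
C(\lambda)=\sum_{b\ge1}\frac{\max_{c\le b}\kappa_c(e^{-\lambda})}{b(b+1)},\qquad
\widetilde C(\lambda)=\sum_{b\ge1}\frac{\kappa_b(e^{-\lambda})}{b(b+1)}.
\]
By Lemma~\ref{le:kappa}(i), the sequence $\kappa_b(e^{-\lambda})$ is bounded and fails to be nondecreasing. Hence both series converge and $C(\lambda)>\widetilde C(\lambda)$. Also $C(\lambda)>1$, since $\kappa_1=1$ and $\kappa_2(t)=2/(1+t)$.

\begin{thm}\label{th:score}
Let $n\to\infty$, let $a=a(n)\ge2$, and put $\lambda=n/a$.
\begin{enumerate}
\item[(i)] If $a$ is fixed, then
\[
V=\frac na+2\mu_a\sqrt{\frac na}+o(\sqrt n)\qquad\text{and}\qquad0\le V-\widetilde V\le a^2.
\]
\item[(ii)] If $\lambda\to0$, then $V-H_n\sim\widetilde V-H_n\sim\frac14\lambda\log n$.
\item[(iii)] If $\lambda\to\lambda_0\in(0,\infty)$, then $V\sim C(\lambda_0)\log n$ and $\widetilde V\sim\widetilde C(\lambda_0)\log n$.
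\item[(iv)] If $\lambda\to\infty$, then $V\sim\lambda+\log a\cdot\log\min(\lambda,\log a)$.
\end{enumerate}
\end{thm}

The four parts are proved in the next four subsections. ``With high probability'' means with probability tending to $1$, uniformly over the stages under discussion.

\subsection{A fixed number of shuffles}

Summing \eqref{eq:informed} over $N$ gives
\[
\sum_N\frac{\EE M_N}N-a^2\le\widetilde V\le V\le\sum_N\frac{\EE M_N}N.
\]
Centre the multiplicities of the $a$ labels at $N/a$ and divide them by $\sqrt{N/a}$. They converge in law to $(G_j-\overline G)_{1\le j\le a}$, where the $G_j$ are independent standard normal variables with average $\overline G$. Their second moments are bounded, so
\[
\EE M_N=N/a+(\mu_a+o(1))\sqrt{N/a}.
\]
Summation proves (i). Since $\mu_2=1/\sqrt\pi$, the two leading terms agree with those of \cite{Liu} for $a=2$.

\subsection{Many more piles than cards}

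Let $\lambda\to0$. Every slack $s$ lies in $[a-n,a-1]$, and on this range
\begin{equation}\label{eq:small}
f(s+1)/f(s)=1+n/(s+1)=1+\lambda+O(\lambda^2).
\end{equation}
Consider a block of size $b\ge2$. Let $\epsilon=1$ if its white factor starts with a descent, and $\epsilon=0$ otherwise. Deleting the first letter of the factor removes $\epsilon$ descents. So \eqref{eq:ratio} can be written as
\[
Np_b(u)=\EE\Big(\frac{f(\slk\sigma+\epsilon)}{f(\slk\sigma)}\ \Big|\ u\Big)=1+\big(\lambda+O(\lambda^2)\big)\,\PP(\epsilon=1\mid u).
\]
Exchanging the first two letters of the factor is an involution on the completions of $u$. It replaces $\epsilon$ by $1-\epsilon$ and changes the slack by at most $2$. By \eqref{eq:small} we get $\PP(\epsilon=1\mid u)=\frac12+O(\lambda)$. Thus $Np_b(u)=1+\lambda/2+O(\lambda^2)$, uniformly in $u$ and $b\ge2$, whereas $Np_1(u)=1$.

Let $P_N$ be the probability that some block has size at least $2$ at stage $N$. We have shown that both $V-H_n$ and $\widetilde V-H_n$ are of the form
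\[
\big(\lambda/2+O(\lambda^2)\big)\sum_NP_N/N.
\]
Fix a small $\eta>0$. By Lemma~\ref{le:blocks}, $P_N\to0$ uniformly for $N\le n^{1/2-\eta}$, and $P_N\to1$ uniformly for $n^{1/2+\eta}\le N\le n^{1-\eta}$. Hence $\sum_NP_N/N\sim\frac12\log n$, which proves (ii).

\subsection{Piles of bounded size}

Let $\lambda\to\lambda_0$ and put $t=e^{-\lambda_0}$. Fix an integer $B$ and a small $\eta>0$. For $1\le b\le B$, let $I_b$ be the set of stages $N=n^x$ with
\[
1-\frac1b+\eta\le x\le1-\frac1{b+1}-\eta.
\]
Take $N\in I_b$. Since $\nu$ has the order of $n$, Lemma~\ref{le:blocks} shows that with high probability the set of block sizes is exactly $[1,b]$.

We have $0\le\slk(u)-\slk(\sigma)\le N=o(n)$. By Lemma~\ref{le:slack}, $\slk(u)/n\to t/(1-t)$ in probability, uniformly in $N$. By \eqref{eq:f}, with high probability $f(s-1)/f(s)=t+o(1)$ for all $s$ between $\slk(u)-N$ and $\slk(u)$. Conditioning on $D'$ in \eqref{eq:ratio}, we then obtain for $c\le b$
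\[
Np_c(u)=\frac{\EE t^{D_{c-1}}}{\EE t^{D_c}}+o(1)=\kappa_c(t)+o(1).
\]

The exceptional histories are negligible. Indeed, by Lemma~\ref{le:blocks}(i), a block of size greater than $J=3(B+1)$ exists with probability at most $2/n$ for large $n$. This event contributes at most $2N/n\to0$ to $NV_N$. Outside it, we have $Np_c(u)\le J$ for every block. Therefore, uniformly for $N\in I_b$,
\[
NV_N\to\max_{c\le b}\kappa_c(t),\qquad N\widetilde V_N\to\kappa_b(t).
\]

Next, $\sum_{N\in I_b}1/N=\big(\frac1{b(b+1)}-2\eta\big)\log n+O(1)$. By Lemma~\ref{le:switch}, the stages outside $I_1\cup\dots\cup I_B$ contribute at most
\[
\Big(K\lambda_0\Big(2B\eta+\frac1{B+1}\Big)+o(1)\Big)\log n
\]
to $V$, and hence also to $\widetilde V$. Letting $n\to\infty$, then $\eta\to0$, then $B\to\infty$ proves (iii).

\subsection{Large piles}

Let $\lambda\to\infty$. Passing to subsequences and using (i), we may assume that $a\to\infty$. Put $L=\log a$ and $\Gamma=\min(\lambda,L)$, so that $\Gamma\to\infty$. We must show that $V\sim\lambda+L\log\Gamma$.

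We begin with the upper bound. For $N\le a$, take $\theta=1+\log(a/N)$ in \eqref{eq:max}. This gives $NV_N\le(L+e)/(1+\log(a/N))$. The function $N(1+\log(a/N))$ increases on $[1,a]$, so comparison with an integral yields
\begin{equation}\label{eq:late}
\sum_{N\le ae^{-y}}V_N\le(L+e)\log\frac{1+L}{1+y}+O(1)\qquad(0\le y\le L).
\end{equation}
Passing to subsequences again, it suffices to treat two cases.

Suppose that $\lambda=o(L)$, and take $y=L/\lambda$. Then \eqref{eq:late} is at most $(1+o(1))L\log\lambda$. By Lemma~\ref{le:switch}, the other stages contribute
\[
O\big(\lambda(y+\log\lambda)\big)+o(L)=o(L\log\lambda).
\]

Suppose that $\lambda/L$ is bounded away from $0$, so that $\log\Gamma\sim\log L$. With $y=0$, Eq.~\eqref{eq:late} bounds the contribution of the stages $N\le a$ by $(1+o(1))L\log L$. For $a<N\le aL$, take $\theta=1+\log(aL/N)$ in \eqref{eq:max}. Then $\EE M_N\le(1+e)L/\theta$, and these stages contribute $O(L\log\log L)$. For $N>aL$, take $\theta=\sqrt{aL/N}$ and use $e^\theta-1\le\theta+\theta^2$. Then $\EE M_N\le N/a+2\sqrt{LN/a}$, and these stages contribute at most $\lambda+4\sqrt{\lambda L}$. As $\sqrt{\lambda L}=o(\lambda+L\log L)$, the upper bound holds in this case too.

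We turn to the lower bound. Naming the smallest unseen card succeeds whenever the next label is $1$. So $V_N\ge1/a$ at every stage, and the stages $N>a$ contribute at least $\lambda-1$.

Fix $\eta\in(0,\frac12)$ and put $B=\Gamma^{1-\eta}$. Consider the stages $N=ae^{-y}$ with $L/B\le y\le\eta L$. For such a stage put $b=\lfloor(1-\eta)L/y\rfloor$, so that $1\le b\le B$. In the notation of Lemma~\ref{le:blocks},
\[
Nq\le5L\exp(-L^\eta)\to0,\qquad
m\ge a\Big(\frac N{ab}\Big)^b\ge\exp(\eta L-B\log B)\to\infty.
\]
Hence a block of size $b$ exists with high probability.

The black letters of $\sigma$ form a word $\sigma'$ with the law of an $a$-shuffle of $n-N\ge n/2$ cards. Suppose that $\sigma'$ has a descent between the seen cards $c<c'$. Then the card $c'-1$ is counted by $d(u)$. So $\slk(u)\le a-1-\des\sigma'$, and Lemma~\ref{le:slack} gives $\EE\slk(u)\le n/(e^{\lambda/2}-1)$. By Markov's inequality, with high probability $\slk(u)\le\rho n$, where $\rho=e^{-\lambda/3}$.

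On this event, $f(s-1)\le\rho f(s)$ for all $s\le\slk(u)$. Put $F=\EE f(\slk(u)-D')$. The denominator of \eqref{eq:ratio} is at most $FA_b(\rho)/b!$. The numerator is at least $F/(b-1)!$, as one sees by keeping only the event $D_{b-1}=0$. By \eqref{eq:euler},
\[
A_b(\rho)\le\sum_{j\ge0}(j+1)^b\rho^j\le\sum_{j\ge0}(2^B\rho)^j=1+o(1),
\]
because $B\le\lambda^{1-\eta}$. It follows that $V_N\ge(1-o(1))\,b/N$, uniformly over these stages. Since $b\ge(1-\eta)L/y-1$, the sum of $b/N$ over them is at least
\[
(1-\eta)L\log(\eta B)-O(L)=\big((1-\eta)^2-o(1)\big)L\log\Gamma.
\]
Letting $\eta\to0$ proves (iv), and Theorem~\ref{th:score} is established.\qed

\subsection{How many shuffles defeat the player}

\begin{cor}
Let $n\to\infty$, and give the deck $k=\log_2(n\log n)+c_n$ riffle shuffles, where $k\ge1$. The advantage $V-H_n$ tends to $0$ if $c_n\to+\infty$, to $2^{-c-2}$ if $c_n\to c\in\mathbb R$, and to $+\infty$ if $c_n\to-\infty$.
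\end{cor}

\begin{proof}
We have $\lambda\log n=2^{-c_n}$, so the result follows from Theorem~\ref{th:score}(ii) whenever $\lambda\to0$. Along a subsequence on which $\lambda$ has a positive or infinite limit we have $c_n\to-\infty$. Parts (iii) and (iv) then give $\liminf V/\log n>1$, so $V-H_n\to\infty$.
\end{proof}

The guessing test is therefore passed well before the $\frac32\log_2n$ shuffles that total variation requires.

\begin{thebibliography}{99}

\bibitem{Atk} M.~D. Atkinson, \emph{Solomon's descent algebra revisited}, Bull. London Math. Soc. \textbf{24} (1992), 545--551.

\bibitem{BD} D. Bayer and P. Diaconis, \emph{Trailing the dovetail shuffle to its lair}, Ann. Appl. Probab. \textbf{2} (1992), 294--313.

\bibitem{BH} N. Bergeron and C. Hohlweg, \emph{Coloured peak algebras and Hopf algebras}, J. Algebraic Combin. \textbf{24} (2006), 299--330; arXiv:math/0505612.

\bibitem{Ciucu} M. Ciucu, \emph{No-feedback card guessing for dovetail shuffles}, Ann. Appl. Probab. \textbf{8} (1998), 1251--1269.

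\bibitem{Clay} A. Clay, \emph{Guessing strategies for shelf-shuffling machines}, arXiv:2507.10294.

\bibitem{DFH} P. Diaconis, J. Fulman and S. Holmes, \emph{Analysis of casino shelf shuffling machines}, Ann. Appl. Probab. \textbf{23} (2013), 1692--1720.

\bibitem{DG} P. Diaconis and R. Graham, \emph{The analysis of sequential experiments with feedback to subjects}, Ann. Statist. \textbf{9} (1981), 3--23.

\bibitem{HO} J. He and A. Ottolini, \emph{Card guessing and the birthday problem for sampling without replacement}, Ann. Appl. Probab. \textbf{33} (2023).

\bibitem{KT} T. Krityakierne and T.~A. Thanatipanonda, \emph{Optimal no-feedback card guessing after a fixed number of riffle shuffles}, arXiv:2611.04339.

\bibitem{Kuba} M. Kuba, \emph{Card guessing after an asymmetric riffle shuffle}, arXiv:2601.16607.

\bibitem{KP} M. Kuba and A. Panholzer, \emph{On card guessing games: limit law for one-time riffle shuffle}, Electron. J. Combin. \textbf{32} (2025).

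\bibitem{Liu} P. Liu, \emph{On card guessing game with one time riffle shuffle and complete feedback}, Discrete Appl. Math. \textbf{288} (2021), 270--278; arXiv:1908.07718.

\bibitem{Luo} C. Luo, \emph{Optimal complete-feedback card guessing under nonincreasing valley weights: a proof of the Diaconis--Fulman--Holmes shelf-shuffling conjecture}, arXiv:2609.25063.

\bibitem{MR} R. Mantaci and C. Reutenauer, \emph{A generalization of Solomon's algebra for hyperoctahedral groups and other wreath products}, Comm. Algebra \textbf{23} (1995), 27--56.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Pet} T.~K. Petersen, \emph{Eulerian Numbers}, Birkh\"auser, 2015.

\end{thebibliography}

\end{document}
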